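\documentclass{amsart}

\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the smooth approximation of quasispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ntalampekos: a metric
space that is quasisymmetric to a compact Riemannian surface is a limit of
locally Riemannian spaces that are uniformly quasisymmetric to that surface.
The approximating metrics are explicit and are described, up to absolute
constants, by one formula valid at all scales. This formula replaces the
local-to-global theorem for quasisymmetries on which the earlier proofs, by
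Ntalampekos and by Cattalani, depend. The argument applies in every dimension,
allows boundary, and gives a distortion function independent of the dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
In this paper we give an elementary proof that quasispheres can be approximated
by smooth spaces with no loss of quasisymmetric control. A \textit{quasisphere}
is the image of a Euclidean sphere under a quasisymmetric homeomorphism;
definitions are collected in Section \ref{section:prelim}. Such spaces occur,
for instance, as the visual spheres of expanding rational Thurston maps
\cite{BM17}.

Bonk and Kleiner \cite{BK02} proved that an Ahlfors $2$-regular metric
$2$-sphere is a quasisphere exactly when it is linearly locally connected. A
general quasisphere, however, may have infinite area and no non-constant
rectifiable curves. Meyer asked whether it is nevertheless a limit of smooth or
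polyhedral quasispheres with a common distortion function; see
\cite[Question 1.7]{Nta25}.

\subsection{Approximation by smooth quasispheres}
Ntalampekos answered this question with the case $n=2$ of the following theorem
\cite[Theorem 1.8]{Nta25}. Cattalani \cite[Theorem 1]{Cat25} then extended the
approximation to all dimensions, with constants depending on $n$.

\begin{theorem}[Smooth approximation]\label{theorem:main}
Let $(X,g)$ be a compact Riemannian $n$-manifold, possibly with boundary, and
let $d_X$ be a metric inducing the topology of $X$. The following statements are
quantitatively equivalent.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{main:1} There is a quasisymmetric homeomorphism from $(X,d_g)$ onto
$(X,d_X)$.
\item\label{main:2} There are Riemannian metrics $g_k$ and metrics $d_k$ on $X$,
$k\in\N$, such that $d_k$ is locally isometric to $d_{g_k}$, the spaces
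$(X,d_k)$ are uniformly quasisymmetric to $(X,d_g)$, and $(X,d_k)\to(X,d_X)$ in
the Gromov--Hausdorff sense.
\end{enumerate}
When they hold, the convergence is realized by an approximately isometric
sequence of uniformly quasisymmetric maps $f_k\colon (X,d_k)\to(X,d_X)$.
\end{theorem}

Here ``quantitatively'' means that the distortion functions depend only on one
another, and not on $X$, $g$, or $n$. The substance of the theorem is the
implication \ref{main:1} $\Rightarrow$ \ref{main:2}. We prove it in the
following explicit form, which also contains \cite[Theorem 1.9]{Nta25}.

\begin{theorem}\label{theorem:explicit}
Let $(X,g)$ be a compact Riemannian manifold, possibly with boundary, let $d$ be
a metric inducing its topology, and let $0<\varepsilon\leq\diam_d(X)$. There are
a Riemannian metric $g_\varepsilon$ conformal to $g$ and a metric
$d_\varepsilon$ on $X$ with the following properties.
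\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{e:close} $|d_\varepsilon-d|\leq\varepsilon$ on $X\times X$.
\item\label{e:local} $d_\varepsilon(x,y)=d_{g_\varepsilon}(x,y)$ whenever one of
these two numbers is less than $\varepsilon$.
\item\label{e:qs} If the identity $(X,d_g)\to(X,d)$ is $\eta$-quasisymmetric,
then the identity $(X,d_g)\to(X,d_\varepsilon)$ is $\eta'$-quasisymmetric, where
\begin{align*}
\eta'(t)=20(1+t)\bigl(\eta(t)+2\eta(\sqrt t)+\sqrt t\,\bigr).
\end{align*}
\end{enumerate}
\end{theorem}

The proof in \cite{Nta25} triangulates the surface using \cite{Bow20}, replaces
each triangle by a polyhedral piece, smooths the result using \cite{Cat24}, and
resets the distances between vertices. Quasisymmetry is then obtained from a
local-to-global theorem for graph approximations of metric spaces
\cite[Theorem 2.8]{Nta25}, the main technical result of that paper. The simplest
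earlier proof known to us, and the closest to ours, is Cattalani's \cite{Cat25}.
He replaces the polyhedral construction with a conformal change of $g$ and resets
the distances on a net. He still invokes \cite[Theorem 2.8]{Nta25}, and verifies
its hypotheses through volume and convexity properties of small balls and a
Harnack inequality for the conformal factor.

We take from Ntalampekos the plan of combining a Riemannian metric at small
scales with $d$ at large scales, and from Cattalani the idea of producing the
former by a conformal change. Our conformal factor and our way of combining the
two metrics are different. They remove the need for nets, graph approximations,
the local geometry of $g$, and the local-to-global theorem.

\subsection{Bi-Lipschitz manifolds}
The bi-Lipschitz analogue is \cite[Theorem 1.11]{Nta25}. We include a brief proof
of its sharp form, which is due to Cattalani \cite[Theorem 2]{Cat25}.

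\begin{theorem}\label{theorem:bilip}
Let $(X,g)$ be a compact Riemannian manifold and $\lambda\geq1$. Every metric
space that is $\lambda$-bi-Lipschitz to $(X,d_g)$ is a Gromov--Hausdorff limit of
spaces that are $\lambda$-bi-Lipschitz to $(X,d_g)$ and locally isometric to
$(X,\lambda d_g)$.
\end{theorem}

\subsection{Proof sketch}
The conformal factor in \cite{Cat25} measures the $d$-size of $d_g$-balls of a
fixed radius. We fix the $d$-size instead. Let $r(x)$ be the least radius of a
closed $d_g$-ball centered at $x$ whose $d$-diameter is at least $\varepsilon$.
This function is automatically $1$-Lipschitz. We multiply lengths by a smooth
function comparable to $\varepsilon/r$, and the definition of $r$ gives
$d\leq d_{g_\varepsilon}+\varepsilon$.

That inequality is all we need in order to write down a metric $d_\varepsilon$
that equals $d_{g_\varepsilon}$ at small scales and is $\varepsilon$-close to $d$
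(Lemma \ref{lemma:glue}). We then show in Proposition \ref{prop:formula} that
\begin{align*}
d_\varepsilon(x,y)\quad\text{is comparable to}\quad
(d(x,y)+\varepsilon)\min\left\{1,\frac{d_g(x,y)}{r(x)}\right\}
\end{align*}
for all $x,y\in X$, with absolute constants. No quasisymmetry is assumed up to
this point. Property \ref{e:qs} follows by dividing two instances of this
formula.

\section{Approximations of metrics}

\subsection{Preliminaries}\label{section:prelim}
Manifolds are smooth, connected (so that intrinsic distances are finite), and of
positive dimension. Curves are piecewise smooth. For a Riemannian metric $g$ we
write $\ell_g(\gamma)$ for the length of a curve $\gamma$, and $d_g(x,y)$ for the
infimum of the lengths of curves from $x$ to $y$.

A \textit{distortion function} is a homeomorphism
$\eta\colon[0,\infty)\to[0,\infty)$. A homeomorphism $h\colon(X,\rho)\to(Y,d)$ is
\textit{$\eta$-quasisymmetric} if
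\begin{align}\label{def:qs}
d(h(x),h(y))\leq\eta\left(\frac{\rho(x,y)}{\rho(x,z)}\right)d(h(x),h(z))
\end{align}
for all $x,y,z\in X$ with $x\neq z$. Our spaces have no isolated points, so by
continuity it is equivalent to require \eqref{def:qs} for distinct points only.
The inverse of an $\eta$-quasisymmetric map is quasisymmetric with distortion
function $1/\eta^{-1}(1/t)$, and distortion functions compose under composition
of maps \cite[Proposition 10.6]{Hei01}.

\subsection{Gluing metrics}
The next lemma plays the role of \cite[Lemma 2.2]{Nta25}. Its proof combines two
classical devices: the Lipschitz envelope of McShane \cite{McS34} and the
Fr\'echet--Kuratowski representation of a metric by distance functions.

\begin{lemma}\label{lemma:glue}
Let $\varepsilon>0$ and let $d,\sigma$ be metrics on a set $X$ with
$d\leq\sigma+\varepsilon$. Then there is a metric $d_\varepsilon$ on $X$ such
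that
\begin{align}\label{glue}
\min\{\sigma,\varepsilon\}\leq d_\varepsilon\leq\sigma
\quad\text{and}\quad |d_\varepsilon-d|\leq\varepsilon.
\end{align}
\end{lemma}

\begin{proof}
For $z\in X$ let
$$F_z(x)=\inf_{u\in X}\{d(z,u)+\sigma(u,x)\}.$$
Each $F_z$ is $1$-Lipschitz with respect to $\sigma$. The inequality
$\sigma(u,x)\geq d(u,x)-\varepsilon$ and the choice $u=x$ give, respectively, the
two bounds
\begin{align}\label{glue:F}
d(z,x)-\varepsilon\leq F_z(x)\leq d(z,x).
\end{align}
Define
$$d_\varepsilon(x,y)=\max\Bigl\{\min\{\sigma(x,y),\varepsilon\},\
\sup_{z\in X}|F_z(x)-F_z(y)|\Bigr\}.$$
This is the maximum of a metric and a pseudometric, so it is a metric. Both are
at most $\sigma$, which proves the first part of \eqref{glue}. By \eqref{glue:F}
we have $|F_z(x)-F_z(y)|\leq d(x,y)+\varepsilon$ for every $z$, so
$d_\varepsilon\leq d+\varepsilon$. Again by \eqref{glue:F},
$d_\varepsilon(x,y)\geq F_x(y)-F_x(x)\geq d(x,y)-\varepsilon$.
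\end{proof}

\section{Conformal deformations}\label{section:conformal}

In this section we prove Theorem \ref{theorem:explicit}. We fix
$X,g,d,\varepsilon$ as in its statement and write $\rho=d_g$.

\subsection{The conformal factor}
The set $P=\{(a,b)\in X\times X: d(a,b)\geq\varepsilon\}$ is compact, non-empty,
and disjoint from the diagonal. Hence
\begin{align}\label{def:r}
r(x)=\min_{(a,b)\in P}\max\{\rho(x,a),\rho(x,b)\}
\end{align}
is well defined and positive. As a minimum of $1$-Lipschitz functions, $r$ is
$1$-Lipschitz with respect to $\rho$. One of the two points of a minimizing pair
in \eqref{def:r} is at $d$-distance at least $\varepsilon/2$ from $x$. Thus for
each $x\in X$ there is a point $x^*$ with
\begin{align}\label{star}
\rho(x,x^*)\leq r(x)\quad\text{and}\quad d(x,x^*)\geq\varepsilon/2.
\end{align}

Since smooth functions are uniformly dense in $C(X)$, we can choose a smooth
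function $w$ on $X$ with
$$\varepsilon/r\leq w\leq 2\varepsilon/r.$$
We set
$$g_\varepsilon=w^2g,\qquad \sigma=d_{g_\varepsilon},\qquad\text{and}\qquad
\theta(x,y)=\min\left\{1,\frac{\rho(x,y)}{r(x)}\right\}.$$

\subsection{Distance estimates}
In the next lemma, the subdivision argument for \ref{s:coarse} has a counterpart
in \cite[Section 4]{Cat25}. Parts \ref{s:lower} and \ref{s:upper} are the usual
estimates for the quasihyperbolic metric of Gehring and Palka \cite{GP76}, with
$r$ in place of the distance to the boundary.

\begin{lemma}\label{lemma:sigma}
The following statements hold for all $x,y\in X$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{s:coarse} $d(x,y)\leq\sigma(x,y)+\varepsilon$.
\item\label{s:lower} $\sigma(x,y)\geq\varepsilon\theta(x,y)/2$.
\item\label{s:upper} If $\theta(x,y)<1/2$, then
$\sigma(x,y)\leq4\varepsilon\theta(x,y)$.
\end{enumerate}
\end{lemma}

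\begin{proof}
Suppose first that a curve $\beta$ joins points $a,b$ with $(a,b)\in P$. Every
point of $\beta$ is within $\rho$-distance $\ell_g(\beta)$ of both $a$ and $b$.
By \eqref{def:r} we have $r\leq\ell_g(\beta)$ along $\beta$, and therefore
\begin{align}\label{cost}
\ell_{g_\varepsilon}(\beta)=\int_\beta w\,ds
\geq\int_\beta\frac{\varepsilon}{r}\,ds\geq\varepsilon.
\end{align}
Now let $\gamma$ be any curve from $x$ to $y$ and let
$m=\lfloor d(x,y)/\varepsilon\rfloor$. For $j\in\{0,\dots,m\}$ let $t_j$ be the
first time at which $d(x,\gamma(t_j))=j\varepsilon$. By continuity these times
exist and increase with $j$, and the triangle inequality gives
$(\gamma(t_{j-1}),\gamma(t_j))\in P$ for $j\geq1$. Applying \eqref{cost} to the
$m$ resulting subcurves, we obtain
$\ell_{g_\varepsilon}(\gamma)\geq m\varepsilon>d(x,y)-\varepsilon$. This proves
\ref{s:coarse}.

Every curve from $x$ to $y$ has an initial subcurve of $g$-length
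$\theta(x,y)r(x)\leq r(x)$. Along this subcurve $r\leq2r(x)$, so
$w\geq\varepsilon/(2r(x))$. This proves \ref{s:lower}.

Finally, if $\theta(x,y)<1/2$, then $\rho(x,y)=\theta(x,y)r(x)<r(x)/2$. Along any
curve $\gamma$ from $x$ to $y$ with $\ell_g(\gamma)<r(x)/2$ we have
$r\geq r(x)/2$, so $\sigma(x,y)\leq4\varepsilon\ell_g(\gamma)/r(x)$. Taking the
infimum over such curves proves \ref{s:upper}.
\end{proof}

By \ref{s:coarse}, Lemma \ref{lemma:glue} applies to $d$ and $\sigma$. From now
on $d_\varepsilon$ denotes the metric that it provides.

\begin{prop}\label{prop:formula}
For all $x,y\in X$ we have
$$\tfrac15(d(x,y)+\varepsilon)\,\theta(x,y)\leq d_\varepsilon(x,y)
\leq4(d(x,y)+\varepsilon)\,\theta(x,y).$$
\end{prop}

\begin{proof}
We suppress the arguments $x,y$, and use \eqref{glue} throughout. If
$\theta<1/2$, then $d_\varepsilon\leq\sigma\leq4\varepsilon\theta$ by
\ref{s:upper}. If $\theta\geq1/2$, then
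$d_\varepsilon\leq d+\varepsilon\leq2(d+\varepsilon)\theta$. This gives the upper
bound. By \ref{s:lower} we have
$d_\varepsilon\geq\min\{\sigma,\varepsilon\}\geq\varepsilon\theta/2$, so
\[(d+\varepsilon)\theta\leq(d_\varepsilon+2\varepsilon)\theta
\leq d_\varepsilon+2\varepsilon\theta\leq5d_\varepsilon.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{theorem:explicit}}
Properties \ref{e:close} and \ref{e:local} follow at once from \eqref{glue}. By
\ref{e:local}, the metrics $d_\varepsilon$ and $\sigma$ have the same open balls
of radius $\varepsilon/2$ and agree on each of them. In particular, they are
locally isometric and $d_\varepsilon$ induces the topology of $X$.

For \ref{e:qs}, let $x,y,z\in X$ be distinct and set
$$t=\frac{\rho(x,y)}{\rho(x,z)},\qquad s=\frac{\rho(x,z)}{r(x)},\qquad
A=\frac{\varepsilon}{d(x,z)+\varepsilon},\qquad
B=\frac{\theta(x,y)}{\theta(x,z)}.$$
Since $B=\min\{1,ts\}/\min\{1,s\}$, we have
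\begin{align}\label{B}
B\leq1+t\quad\text{and}\quad B\leq\max\{t,ts\}.
\end{align}
Proposition \ref{prop:formula} and the inequality $d(x,y)\leq\eta(t)d(x,z)$ give
\begin{align}\label{ratio}
\frac{d_\varepsilon(x,y)}{d_\varepsilon(x,z)}
\leq20\,\frac{d(x,y)+\varepsilon}{d(x,z)+\varepsilon}\,B
\leq20\bigl((1+t)\eta(t)+AB\bigr).
\end{align}
It remains to bound $AB$.

\smallskip
\noindent
\textit{Case 1:} $s\leq1/\sqrt t$. Since $A\leq1$, the second bound in \eqref{B}
yields
$$AB\leq\max\{t,\sqrt t\}\leq(1+t)\sqrt t.$$

\smallskip
\noindent
\textit{Case 2:} $s>1/\sqrt t$. The point $x^*$ from \eqref{star} satisfies
$\rho(x,x^*)/\rho(x,z)\leq1/s<\sqrt t$. By quasisymmetry,
$\varepsilon\leq2d(x,x^*)\leq2\eta(\sqrt t)d(x,z)$. Hence $A\leq2\eta(\sqrt t)$,
and the first bound in \eqref{B} yields
$$AB\leq2(1+t)\eta(\sqrt t).$$

In both cases the right-hand side of \eqref{ratio} is at most $\eta'(t)$. Since
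$\eta'$ is a distortion function, the proof is complete.\qed

\section{Smooth approximation of manifolds}

We now deduce Theorem \ref{theorem:main} and prove Theorem \ref{theorem:bilip}.

\subsection{Gromov--Hausdorff convergence}
A map $f\colon(Y,d_Y)\to(Z,d_Z)$, which need not be continuous, is an
\textit{$\varepsilon$-isometry} if every point of $Z$ is within distance
$\varepsilon$ of $f(Y)$ and $|d_Z(f(x),f(y))-d_Y(x,y)|\leq\varepsilon$ for all
$x,y\in Y$. Compact metric spaces $Y_k$ converge to a compact metric space $Z$ in
the Gromov--Hausdorff sense if and only if there are $\varepsilon_k$-isometries
$f_k\colon Y_k\to Z$ with $\varepsilon_k\to0$ \cite[Corollary 7.3.28]{BBI01}.
Such a sequence of maps is called \textit{approximately isometric}.

The easy direction of Theorem \ref{theorem:main} is a standard compactness
argument (compare \cite[Lemma 2.4.7]{KL04}), which we include for completeness.

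\begin{proof}[Proof of Theorem \ref{theorem:main}, \ref{main:2} $\Rightarrow$
\ref{main:1}]
Let $h_k\colon(X,d_g)\to(X,d_k)$ be $\eta$-quasisymmetric, and let
$f_k\colon(X,d_k)\to(X,d_X)$ be $\varepsilon_k$-isometries with
$\varepsilon_k\to0$. Set $u_k=f_k\circ h_k$, $\Delta=\diam_{d_g}(X)$, and
$M=\sup_k\diam_{d_k}(X)<\infty$. For each $x$ there is a point $z$ with
$d_g(x,z)\geq\Delta/2$, so \eqref{def:qs} gives
\begin{align}\label{equicontinuity}
d_X(u_k(x),u_k(y))\leq M\eta\bigl(2d_g(x,y)/\Delta\bigr)+\varepsilon_k
\quad\text{for all } x,y\in X.
\end{align}
Pass to a subsequence that converges at each point of a countable dense set. By
\eqref{equicontinuity} and compactness, it converges uniformly to a continuous
map $u\colon(X,d_g)\to(X,d_X)$. The image of $u$ is compact and dense, so $u$ is
surjective. Moreover, $d_X(u(x),u(y))=\lim_k d_k(h_k(x),h_k(y))$, so $u$
satisfies \eqref{def:qs}. If $u(x)=u(z)$ for some $x\neq z$, then \eqref{def:qs}
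forces $u$ to be constant, contrary to surjectivity. Thus $u$ is a continuous
bijection between compact metric spaces, and hence an $\eta$-quasisymmetric
homeomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}, \ref{main:1} $\Rightarrow$
\ref{main:2}}
Let $h\colon(X,d_g)\to(X,d_X)$ be $\eta$-quasisymmetric and define
$d(x,y)=d_X(h(x),h(y))$. Then the identity $(X,d_g)\to(X,d)$ is
$\eta$-quasisymmetric. Let $g_k$ and $d_k$ be given by Theorem
\ref{theorem:explicit} for $\varepsilon_k=\diam_d(X)/k$. By \ref{e:local}, $d_k$
is locally isometric to $d_{g_k}$, and by \ref{e:qs}, the identity
$(X,d_g)\to(X,d_k)$ is $\eta'$-quasisymmetric.

Let $f_k$ be the map $h$, regarded as a map from $(X,d_k)$ onto $(X,d_X)$. By
\ref{e:close} it is an $\varepsilon_k$-isometry, so $(X,d_k)\to(X,d_X)$. It is
also the composition of the inverse of an $\eta'$-quasisymmetric map with an
$\eta$-quasisymmetric map, so it is quasisymmetric with a distortion function
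depending only on $\eta$. This proves \ref{main:2} and the last assertion of the
theorem.\qed

\subsection{Proof of Theorem \ref{theorem:bilip}}
After pulling back the metric, we may assume that the given space is $(X,d)$ with
$\lambda^{-1}d_g\leq d\leq\lambda d_g$. For $\varepsilon>0$ consider the metric
$$d_\varepsilon=\max\{d,\min\{\lambda d_g,\varepsilon\}\}.$$
It satisfies $\lambda^{-1}d_g\leq d\leq d_\varepsilon\leq\lambda d_g$ and
$d_\varepsilon\leq d+\varepsilon$, and it agrees with $\lambda d_g$ whenever
either of the two is less than $\varepsilon$. Letting $\varepsilon\to0$ completes
the proof.\qed

\begin{thebibliography}{McS34}

\bibitem[BK02]{BK02}
M.~Bonk and B.~Kleiner, \textit{Quasisymmetric parametrizations of
two-dimensional metric spheres}, Invent. Math. \textbf{150} (2002), 127--183.

\bibitem[BM17]{BM17}
M.~Bonk and D.~Meyer, \textit{Expanding Thurston maps}, Mathematical Surveys and
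Monographs, vol.~225, American Mathematical Society, Providence, RI, 2017.

\bibitem[Bow20]{Bow20}
B.~H.~Bowditch, \textit{Bilipschitz triangulations of Riemannian manifolds},
preprint (2020).

\bibitem[BBI01]{BBI01}
D.~Burago, Yu.~Burago, and S.~Ivanov, \textit{A course in metric geometry},
Graduate Studies in Mathematics, vol.~33, American Mathematical Society,
Providence, RI, 2001.

\bibitem[Cat24]{Cat24}
S.~Cattalani, \textit{Quantitative smoothing of polyhedral manifolds} (2024),
arXiv:2412.00384.

\bibitem[Cat25]{Cat25}
S.~Cattalani, \textit{Smooth approximations of quasispheres} (2025),
arXiv:2503.09253.

\bibitem[GP76]{GP76}
F.~W.~Gehring and B.~P.~Palka, \textit{Quasiconformally homogeneous domains},
J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem[Hei01]{Hei01}
J.~Heinonen, \textit{Lectures on analysis on metric spaces}, Universitext,
Springer-Verlag, New York, 2001.

\bibitem[KL04]{KL04}
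S.~Keith and T.~Laakso, \textit{Conformal Assouad dimension and modulus},
Geom. Funct. Anal. \textbf{14} (2004), 1278--1321.

\bibitem[McS34]{McS34}
E.~J.~McShane, \textit{Extension of range of functions}, Bull. Amer. Math. Soc.
\textbf{40} (1934), 837--842.

\bibitem[Nta25]{Nta25}
D.~Ntalampekos, \textit{Characterization of quasispheres via smooth
approximation} (2025), arXiv:2502.10006.

\end{thebibliography}

\end{document}
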